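\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{fact}[teo]{Fact}
\newtheorem{remark}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}
\newtheorem*{quest}{Question}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\sub}{\subseteq}
\newcommand{\hull}[1]{\langle #1\rangle}
\def\bdd{\mathrm{bdd}}
\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\cl{\mathrm{cl}}
\def\cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\hgt{\mathrm{ht}}
\def\K{\mathcal K}
\def\C{\mathfrak C}

\title[Stable Independence without Stable Forking]{Stable Independence without Stable Forking in supersimple CM-trivial theories}
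\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is a supersimple CM-trivial theory of finite SU-rank which does not have stable forking, although its independence relation is stable. The same happens in a small supersimple theory with trivial forking in a finite language. In both theories the failure persists after naming any set of parameters.
\end{abstract}

\maketitle

\section{Introduction}

In a stable theory forking can be analysed one formula at a time. Hart, Kim and Pillay conjectured that stable formulas still account for all forking in a simple theory:
\begin{quest}
Let $W$ be a subset of a model $M$ of a simple theory, and suppose $\tp(a/M)$ forks over $W$. Does it contain an instance of a stable formula which forks over $W$?
\end{quest}
A theory for which the answer is always positive has {\em stable forking}. Kim \cite{Kim} proved this for one-based theories which eliminate hyperimaginaries (see also \cite{KP2}), and Peretz \cite{Per} and Brower \cite{Bro} treated types of SU-rank $2$. Palac\'\i n and Wagner \cite{PW} isolated the geometric half of the problem, which asks whether the independence relation itself is stable. They proved that it is in every supersimple CM-trivial theory. From this they deduced stable forking under the further hypothesis of $\omega$-categoricity, which makes independence definable. Mutchnik \cite{Mut} has reduced the geometric half, over a base and in each finite rank, to the omission of finitely many pregeometries.

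The conjecture was recently refuted by Freitag and Mutchnik \cite{FM}. Their example is a vector space over a division ring built from the random graph. It has infinite rank, and it is the geometric half which fails: its independence relation has the order property. This leaves the passage from the relation to formulas, whose difficulty is pointed out in \cite{Mut}.
\begin{quest}
Does a simple theory with stable independence have stable forking? Does at least every supersimple CM-trivial theory have stable forking?
\end{quest}
We shall answer both questions negatively, even for theories of finite SU-rank (Theorem \ref{main}). We shall also give a counterexample which is small, has trivial forking and a finite language (Theorem \ref{small}). Thus $\omega$-categoricity in the result of Palac\'\i n and Wagner can be replaced neither by finiteness of rank nor by smallness, and Kim's theorem does not extend from one-based to CM-trivial theories.

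The obstruction is topological. A stable formula cannot distinguish two independent amalgams of the same types. We shall find a sequence of forking types in which any two consecutive terms are such amalgams, over a base which changes at every step, and which converges to a non-forking type. Independence is constant along the sequence, but a formula must also hold in the limit.

Section \ref{s:small} contains the small theory, which is elementary and shows the mechanism. The idea of letting a random graph decide which operators commute comes from \cite{FM}. Sections \ref{s:class} and \ref{s:main} contain the theory of finite rank. It is modelled on Hrushovski's simple $\omega$-categorical structures \cite{Hru,Ev}, with two changes. First, the predimension has a positive term and is not submodular on arbitrary sets; such predimensions also occur in the work of M\"uller and Tent \cite{MT}. Second, the bound on the size of a closure is not uniform in the language, which allows dependence to disappear in a limit.

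Both theories are supersimple, and so eliminate hyperimaginaries \cite{BPW}. We do not settle the other problem raised in \cite{PW}, whether the reduction to finitary hyperimaginaries holds in all simple theories.

\section{Preliminaries}

We work in a monster model $\C$, possibly many-sorted. Sets and tuples are small, and $\acl$ is taken in the real sorts. For simplicity theory we refer to \cite{Wag}.

\begin{fact}\label{KP}\cite{KP1}
Suppose an invariant ternary relation satisfies finite character, symmetry, transitivity, extension, local character and the independence theorem over models. Then the theory is simple and the relation is non-forking.
\end{fact}

\begin{defi}
A simple theory is {\em CM-trivial} if $\cb(a/A)\sub\bdd(\cb(a/B))$ whenever $A\sub B$ and $\bdd(aA)\cap\bdd(B)=\bdd(A)$. It has {\em stable independence} if there is no indiscernible sequence $(a_i,b_i,c_i:i<\omega)$ such that $a_i\ind_{c_j}b_j$ holds exactly when $i<j$.
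\end{defi}

\begin{fact}\label{PW}\cite[Theorem 4.1]{PW}
A supersimple CM-trivial theory has stable independence.
\end{fact}

We shall check CM-triviality on real sets.

\begin{lem}\label{criterion}
Let $T$ be simple. Suppose that for every finite real tuple $a$ and all algebraically closed real sets $A,C\sub B$,
\begin{equation}\tag{$*$}
\acl(aA)\cap B=A\quad\text{and}\quad a\ind_CB\qquad\text{imply}\qquad a\ind_{A\cap C}A.
\end{equation}
Then $T$ is CM-trivial.
\end{lem}
\begin{proof}
By finite character $(*)$ holds for infinite tuples as well. Let $h$ be a hyperimaginary, and $a$ a real tuple with $h\in\dcl(a)$. Choose realizations $b,b'$ of $\tp(a/h)$ with $a,b,b'$ independent over $h$, and put $A=\acl(b)$, $C=\acl(b')$ and $B=\acl(bb')$. Then $a\ind_AB$ and $a\ind_CB$. In particular $\acl(aA)\cap B=A$, so $(*)$ and transitivity yield $a\ind_{A\cap C}B$. Hence $h\in\bdd(A\cap C)$. As $b\ind_hb'$, also $A\cap C\sub\bdd(h)$. Thus every hyperimaginary is interbounded with a real set.

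In the definition of CM-triviality we may therefore take $a$, $A$ and $B$ real, with $A$ and $B$ algebraically closed. Let $C$ be the set of real elements of $\bdd(\cb(a/B))$. Then $C\sub B$ and $a\ind_CB$, so $\cb(a/A)\sub\bdd(C)$ by $(*)$.
\end{proof}

\begin{defi}
Let $W$ be a subset of a model $M$ of a simple theory. Two types over $M$ are {\em flips} of each other over $W$ if they have realizations $a$ and $a'$ such that
$$a\equiv_Ca',\qquad a\ind_CM\qquad\text{and}\qquad a'\ind_CM$$
for some set $C\supseteq W$ over which the independence theorem holds.
\end{defi}

The set $C$ need not be contained in $M$. The first step of the next proof is standard.

\begin{lem}\label{flips}
Let $(q_n:n<\omega)$ be types over $M$, each a flip of the next over $W$. Suppose that some accumulation point of this sequence does not fork over $W$. If $\varphi(x,y)$ is a stable formula with parameters in $W$ and $\varphi(x,m)\in q_0$, then $\varphi(x,m)$ does not fork over $W$.
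\end{lem}
\begin{proof}
Let $a$, $a'$ and $C$ witness a flip, and suppose that $\varphi(a,m)$ holds and $\varphi(a',m)$ fails. Take a Morley sequence $(m_i:i<\omega)$ in $\tp(m/C)$. Both $\varphi(x,m_i)$ and its negation belong to non-forking extensions of $\tp(a/C)$. By the independence theorem
$$\{\varphi(x,m_i):i<k\}\cup\{\neg\varphi(x,m_i):i\ge k\}$$
is consistent for every $k$, contradicting stability. So flips contain the same instances of $\varphi$. Hence $\varphi(x,m)$ belongs to every $q_n$, and to every accumulation point.
\end{proof}

\section{A small theory with trivial forking}\label{s:small}

Let $\Gamma$ be a bipartite graph with sides $I$ and $J$ and edge relation $R$. Let $G(\Gamma)$ be the group generated by $\Gamma$ and a central element $z$, where vertices on the same side commute, and for $g\in I$ and $h\in J$
$$hg=ghz\ \text{ if }R(g,h),\qquad hg=gh\ \text{ otherwise}.$$
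This is a central extension of the free abelian group on $\Gamma$ by $\langle z\rangle\cong\mathbb Z$. Each element has a unique normal form $z^n\gamma_I\gamma_J$, with $\gamma_I$ and $\gamma_J$ in the free abelian groups on $I$ and $J$. Its {\em support} is the set of vertices which occur there, and its {\em shape} is given by the exponents. For an induced subgraph $\Delta$, the group $G(\Delta)$ consists of the elements with support in $\Delta$.

The theory $T_1$ has sorts $I$, $J$ and $V$, the relation $R$, and functions $z:V\to V$, $I\times V\to V$ and $J\times V\to V$. It says that $\Gamma=(I,J,R)$ is a model of the theory of the random bipartite graph, and that the functions define a free action of $G(\Gamma)$ on the non-empty set $V$. Freeness takes one axiom for each shape. By an {\em orbit} we mean an orbit of $G(\Gamma)$. For $v,v_0\in V$, the formula ``$x=\gamma v$ for some $\gamma$ of a given shape'' holds for at most one of the points $z^nv_0$. So no small set meets all orbits of $\C$.

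Call $A=\Gamma_A\cup V_A$ {\em closed} if $V_A$ is $G(\Gamma_A)$-invariant, and any two points of $V_A$ in the same orbit are conjugate under $G(\Gamma_A)$. Every set $X$ lies in a least closed set $\cl(X)$. Its vertices are those of $X$, together with the supports of all $\gamma$ which map a point of $X$ to a point of $X$. For closed $C\sub A,B$ we write $A\ind_CB$ if
\begin{itemize}
\item $\Gamma_A\cap\Gamma_B=\Gamma_C$, and
\item every orbit which meets $A$ and $B$ also meets $C$.
\end{itemize}
For arbitrary sets we apply this to $\cl(AC)$, $\cl(BC)$ and $\cl(C)$.

\begin{prop}\label{T1}
The theory $T_1$ is complete, small and supersimple. The relation $\ind$ is non-forking, and the independence theorem holds over closed sets. Moreover, forking is trivial and $T_1$ is CM-trivial.
\end{prop}
\begin{proof}
An isomorphism between closed subsets of saturated models extends to any further vertex, by the axioms of the random graph. It then extends uniquely to the closure. A point in an orbit already met is added by adding finitely many vertices, and a point in a new orbit can be sent to any point in a new orbit. So $T_1$ is complete, and isomorphisms of closed sets are elementary. The type of a finite tuple is given by a finite graph and finitely many group elements, whence $T_1$ is small.

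Suppose $A\ind_CB$, with $C\sub A,B$ closed. Then the vertices of $\cl(AB)$ are just $\Gamma_A\cup\Gamma_B$, and $\cl(AB)$ meets only the orbits which meet $A$ or $B$. This gives transitivity. It also shows that three sets which are pairwise independent over $C$ are independent over $C$, that is, triviality. Invariance, symmetry and finite character are clear.

The isomorphism type of $\cl(AB)$ is determined by $A$, $B$ and the edges between $\Gamma_A\setminus\Gamma_C$ and $\Gamma_B\setminus\Gamma_C$, and these edges can be prescribed freely. Extension follows. So does the independence theorem over $C$: given $B\ind_CB'$, choose new vertices for $\Gamma_A\setminus\Gamma_C$ with the required edges to both $B$ and $B'$, and new orbits for those orbits of $A$ which miss $C$.

Given a finite tuple $a$ and a closed set $B$, pick a point of $B$ in each orbit which meets both $a$ and $B$. The closure of $a$ and these points has finitely many vertices. Let $C$ consist of the chosen points and those of these vertices which lie in $B$. Then $C$ is finite and $a\ind_CB$. By Fact \ref{KP} the theory is supersimple and $\ind$ is non-forking. As $x\ind_Cx$ if and only if $x\in\cl(C)$, we have $\cl=\acl$.

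Finally, assume the hypotheses of $(*)$. A vertex of $A$ in $\cl(a,A\cap C)$ lies in $\cl(aC)\cap B=C$. It remains to consider a point $x$ of $a$ whose orbit meets $A$. This orbit meets $C$ too, so $x=\gamma v=\gamma'v'$ with $v\in C$ and $v'\in A$. The support of $\gamma$ meets $B$ only within $C$, and that of $\gamma'$ meets $B$ only within $A$. Since $\beta=\gamma'^{-1}\gamma$ maps $v$ to $v'$, its support lies in $B$, and hence in $A\cup C$. So $\beta=\beta_A\beta_C$ with $\beta_A\in G(\Gamma_A)$ and $\beta_C\in G(\Gamma_C)$. Then $\beta_A^{-1}v'=\beta_Cv$ is a point of $A\cap C$ in the orbit of $x$. Thus $(*)$ holds, and Lemma \ref{criterion} applies.
\end{proof}

\begin{teo}\label{small}
The theory $T_1$ is small, supersimple and CM-trivial, with trivial forking and stable independence. No expansion of $T_1$ by constants has stable forking.
\end{teo}
\begin{proof}
By Proposition \ref{T1} and Fact \ref{PW} only the last assertion needs proof. Let $W$ be closed, $v$ a point whose orbit misses $W$, and $M$ a model containing $Wv$. For $n\in\mathbb Z$ and $\epsilon\in\{0,1\}$ put
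$$q_{n,\epsilon}=\tp(z^nghv/M),$$
where $g\in I$ and $h\in J$ lie outside $M$ and have no edges to $M$, and $R(g,h)$ holds just if $\epsilon=1$. All these types fork over $W$.

First fix $h$ and put $u=z^nhv$. For either choice of $g$, the point $gu$ is independent from $M$ over $\cl(Wu)$, and its type over $\cl(Wu)$ is the same. So $q_{n,0}$ and $q_{n,1}$ are flips over $W$.

Now fix $g$ instead, and put $u=z^ngv$. The same argument applies to the point $hu$. Since $hu=z^{n+\epsilon}ghv$, it shows that $q_{n,0}$ and $q_{n+1,1}$ are flips over $W$. We obtain the chain of flips
$$q_{0,0},\ q_{1,1},\ q_{1,0},\ q_{2,1},\ q_{2,0},\ \ldots$$
By uniqueness of normal forms, a formula ``$x=\gamma v'$ for some $\gamma$ of a given shape'' with $v'\in M$ lies in $q_{n,0}$ for at most one $n$. So an accumulation point of $(q_{n,0}:n<\omega)$ is realized in an orbit which misses $M$, and does not fork over $W$. Now apply Lemma \ref{flips}.
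\end{proof}

\section{An amalgamation class}\label{s:class}

The theory $T_1$ has infinite rank, since an orbit contains words of every length. To obtain finite rank we keep its squares, and replace the group by a predimension.

We consider bipartite graphs whose vertices are {\em points}, of sort $P$, and {\em blocks}, of sorts $B_n$ for $n<\omega$. Edges are called {\em incidences}, and a {\em square} is a cycle of length four. Subsets are induced subgraphs. For finite $X$ let $p(X)$, $b(X)$, $i(X)$ and $s(X)$ be the numbers of points, blocks, incidences and squares. The {\em height} $\hgt(X)$ is the largest $n$ such that $X$ meets $B_n$, or $0$ if $X$ has no blocks. Put
$$\begin{aligned}
\delta(X)&=30\,p(X)+57\,b(X)-29\,i(X)+s(X),\\
\sigma(X)&=30\,p(X)+57\,b(X)-25\,i(X).
\end{aligned}$$
Thus a first block through two points lowers $\delta$ by one, whereas a second block through them leaves it unchanged. The auxiliary function $\sigma$ is submodular, and will control the number of squares.

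\begin{defi}
Such a graph is a {\em configuration} if
\begin{enumerate}
\item[(C1)] two distinct vertices have at most two common neighbours;
\item[(C2)] two distinct blocks with two common points have sorts $B_n$ and $B_{n+1}$ for some $n$;
\item[(C3)] $\sigma(X)\ge0$ for every finite subset $X$.
\end{enumerate}
A subset is {\em convex} if it contains all common neighbours of any two of its vertices. We write $\hull X$ for the convex hull of $X$. A {\em part} is a finite subset $Y$ which contains every point lying on two blocks of $Y$, and every square having three vertices in $Y$.
\end{defi}

Finite convex sets are parts. If $Y$ is a part and $Z$ is any subset, then $Y\cap Z$ is a part of $Z$. If $Z$ is convex, the parts of $Z$ are parts of the whole configuration. By (C2), being a part is a first-order property of a tuple. This is why we use parts, as convexity refers to infinitely many sorts.

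\begin{lem}\label{hull}
If $X$ is a finite subset of a configuration, then $\hull X$ is finite. Let $X^*$ be obtained from $\hull X$ by deleting the blocks outside $X$ which have exactly two points in $\hull X$, and put $j(X)=i(X^*)-i(X)$. Then $\sigma(X^*)\le\sigma(X)-j(X)$.
\end{lem}
\begin{proof}
Add common neighbours to $X$ one at a time, stop at any finite stage, and delete the added blocks which have only two points. Suppose that $p$ added points and $b$ added blocks remain, with $j$ added incidences. Each of these vertices has two earlier neighbours, and a deleted block is never an earlier neighbour of a point. So $j\ge2p+2b$. Clearly $j\ge3b$. Hence
$$30p+57b=15(2p+2b)+27b\le24j,$$
and $\sigma$ has dropped by at least $j$. By (C3) this bounds $p$. As two points lie on at most two blocks, the process terminates.
\end{proof}

Write $\delta(A,Y)=\delta(A)+\delta(Y)-\delta(A\cap Y)$, and similarly for $\sigma$. The next lemma replaces submodularity.

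\begin{lem}\label{sub}
In a configuration, let $A$ be finite and convex, and let $Y$ be a part.
\begin{enumerate}
\item If $X\supseteq A\cup Y$ is finite, then $\delta(\hull X)-\delta(A,Y)\le\sigma(X)-\sigma(A,Y)$.
\item $\delta(\hull{A\cup Y})\le\delta(A,Y)$. If equality holds, no incidence joins $A\setminus Y$ to $Y\setminus A$. Moreover, every vertex of $\hull{A\cup Y}$ outside $A\cup Y$ is then a block with exactly two points in $\hull{A\cup Y}$, and these lie on a block of $A\cup Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Call an incidence or a square of $X^*$ {\em new} if it is contained neither in $A$ nor in $Y$. Let $\ell$ be the number of new incidences.
\begin{clm}
There are at most $4\ell$ new squares.
\end{clm}
\noindent{\em Proof of Claim: }By (C3) every non-empty finite set has average degree less than $5$. So we can order $X^*$ in such a way that each vertex has at most four earlier neighbours. Consider a new square, with last vertex $v$, its neighbours $u$ and $u'$, and opposite vertex $t$. By (C1), a path of length two lies in at most one square. So at most $3\ell$ squares have $vu$ or $vu'$ new.

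Suppose neither is new. They cannot both lie in $A$, or both in $Y$, since the whole square would then do so. Hence we may assume that $v\in A\cap Y$, $u\in A\setminus Y$ and $u'\in Y\setminus A$. For the same reason $t\notin A\cup Y$, so $tu$ is a new incidence. It determines the square. Indeed, one of $t$ and $u$ is a point, and being outside $Y$ it lies on at most one block of $Y$. This block is $u'$ or $v$, respectively, and gives a path of length two. So there are at most $\ell$ further squares.\qed

\smallskip
By the claim and Lemma \ref{hull},
$$\delta(X^*)-\delta(A,Y)\le\sigma(X^*)-\sigma(A,Y)\le\sigma(X)-\sigma(A,Y)-j(X).$$
Now restore the deleted blocks one at a time. Each leaves $\delta$ unchanged if its two points already lie on a block, and lowers it by one otherwise. This proves (1). If $X=A\cup Y$, then $\sigma(A,Y)-\sigma(X)$ is $25$ times the number of incidences between $A\setminus Y$ and $Y\setminus A$. Moreover $j(X)=0$ implies $X^*=X$. This gives (2).
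\end{proof}

\begin{defi}
Let $\K$ be the class of configurations, finite or infinite, in which every non-empty part $Y$ satisfies
\begin{equation}\tag{$\dagger$}
\delta(Y)>0\qquad\text{and}\qquad p(Y)\le(\hgt(Y)+1)\,3^{\delta(Y)}.
\end{equation}
A subset $A$ of $Z\in\K$ is {\em $N$-closed} in $Z$ if $\delta(Y\cap A)<\delta(Y)$ for every part $Y\not\sub A$ of $Z$ with $\hgt(Y)\le N$. It is {\em closed}, or $\infty$-closed, if it is $N$-closed for all $N<\omega$.
\end{defi}

The class $\K$ is elementary, and contains the convex subsets of its members. Being $N$-closed is a transitive relation.

Up to isomorphism there are only finitely many parts with given bounds on $\hgt$ and $\delta$. Indeed, $(\dagger)$ bounds the number of points, and hence the number of blocks with two or more points. Deleting the other blocks leaves a part, and lowers $\delta$ by at least $28$ for each of them. It follows that for finite $N$, being $N$-closed is a first-order property of a finite tuple.

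Fix $Z\in\K$. For finite $X\sub Z$ let $d(X)$ be the least value of $\delta$ on finite convex supersets of $X$. A finite convex set $A$ is {\em self-sufficient} if $\delta(A)=d(A)$. The function $d$ is monotone, and submodular by Lemma \ref{sub}. As usual we put
$$\begin{aligned}
d(X/W)&=\min\{d(XW_0)-d(W_0):W_0\sub W\text{ finite}\},\\
\cl(W)&=\{x:d(x/W)=0\}.
\end{aligned}$$
Then $\cl$ is a finitary closure operator, $d(X/W)=d(X/\cl(W))$, and $d(XX'/W)=d(X/X'W)+d(X'/W)$. Every finite subset of $\cl(W)$ is contained in a self-sufficient subset of $\cl(W)$.

\begin{lem}\label{closed}
Let $W,X\sub Z\in\K$, with $X$ finite.
\begin{enumerate}
\item $W$ is closed if and only if $W=\cl(W)$. Closed sets are convex.
\item If $W$ is closed, $d(X/W)$ is the least value of $\delta(Y)-\delta(Y\cap W)$ on parts $Y\supseteq X$. It is attained at a convex set.
\item If $W$ is closed, $\sigma(X)\ge\sigma(X\cap W)$.
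\item For every $N<\omega$ there is a finite, self-sufficient and $N$-closed set $A$ with $X\sub A\sub\cl(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be closed, and $u,u'\in W$ distinct. The set $Y$ consisting of $u$, $u'$ and their common neighbours is convex. Adding these neighbours one at a time never increases $\delta$, so $\delta(Y)\le\delta(Y\cap W)$, and $Y\sub W$. Thus $W$ is convex. If $x\in\cl(W)$, there are a finite $W_0\sub W$ and a convex $Y\supseteq W_0x$ with $\delta(Y)=d(W_0)\le\delta(Y\cap W)$. So $x\in W$.

Now suppose $W=\cl(W)$. Given a part $Y$, choose a self-sufficient $A$ with $Y\cap W\sub A\sub W$. By Lemma \ref{sub},
$$d(Y/W)\le\delta(\hull{A\cup Y})-\delta(A)\le\delta(Y)-\delta(Y\cap W).$$
So $W$ is closed, and one inequality of (2) holds. For the other, take a self-sufficient $A\sub W$ with $d(X/A)=d(X/W)$, and a convex $Y\supseteq XA$ with $\delta(Y)=d(XA)$. Then $\delta(Y\cap W)\ge\delta(A)$, so $\delta(Y)-\delta(Y\cap W)\le d(X/W)$.

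For (3) choose a self-sufficient $A$ with $X\cap W\sub A\sub W$. Lemma \ref{sub}(1) with $Y=\emptyset$ gives
$$0\le\delta(\hull{X\cup A})-\delta(A)\le\sigma(X\cup A)-\sigma(A)\le\sigma(X)-\sigma(X\cap W).$$

For (4) start with a convex $A\supseteq X$ such that $\delta(A)=d(X)$. Suppose a part $Y$ shows that $A$ is not $N$-closed. Then $\delta(\hull{A\cup Y})=\delta(A)$, and equality holds in Lemma \ref{sub}(2). A block of $\hull{A\cup Y}$ outside $A\cup Y$ shares its two points with a block of $A\cup Y$. That block lies in $Y$, since otherwise both points would lie in $A$, which is convex. So the new block has sort at most $N+1$. Replace $A$ by $\hull{A\cup Y}$ and repeat. The sets grow while $\delta$ is constant and $\hgt$ is bounded, so the process stops.
\end{proof}

For graphs $B$ and $Z$ with intersection $A$, the {\em free amalgam} $B\oplus_AZ$ is their union, with no further incidences. In the next lemma $A$ need not be closed in $Z$.

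\begin{lem}\label{amalgam}
Let $B,Z\in\K$, and let $A=B\cap Z$ be closed in $B$ and $N$-closed in $Z$. Suppose that $N=\infty$, or that $B\setminus A$ has at most $N$ points. Then $D=B\oplus_AZ$ is in $\K$. Moreover $Z$ is closed in $D$, and $B$ is $N$-closed in $D$.
\end{lem}
\begin{proof}
As $A$ is convex in $B$, a vertex of $B\setminus A$ has at most one neighbour in $Z$. So (C1) and (C2) hold in $D$, and every square lies in $B$ or in $Z$. Therefore
$$\delta(X)=\delta(X\cap B)+\delta(X\cap Z)-\delta(X\cap A)$$
for all finite $X$, and likewise for $\sigma$. Now (C3) follows from Lemma \ref{closed}(3).

Let $Y$ be a part of $D$. If $Y\not\sub Z$, then $\delta(Y)>\delta(Y\cap Z)$. If $Y\not\sub B$ and $\hgt(Y)\le N$, then $\delta(Y)>\delta(Y\cap B)$. This proves the assertions about closedness, and that $\delta(Y)>0$ for $Y\ne\emptyset$. To bound $p(Y)$ we may assume that $Y$ lies in neither factor. Put $F=(\hgt(Y)+1)3^{\delta(Y)-1}$. If $\hgt(Y)\le N$, then $p(Y)\le2F$. Otherwise $p(Y)\le F+N\le2F$.
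\end{proof}

The empty set is closed in every member of $\K$. So the finite members of $\K$, with closed embeddings, have a countable generic model. It is the union of a chain of finite closed subsets, and any finite closed extension in $\K$ of one of its finite closed subsets embeds over that subset with closed image. Let $T_2$ be its theory, and $\C$ the monster model. Then $\C\in\K$. Moreover $\C$ satisfies the following first-order scheme, where $N<\omega$.
\begin{itemize}
\item[(E)] If $A$ is closed in a finite $B\in\K$ and $p(B\setminus A)\le N$, then every $N$-closed copy of $A$ extends to an $N$-closed copy of $B$.
\end{itemize}
To see this in the generic model, enclose the copy of $A$ in a finite closed set $Z$, and embed $B\oplus_AZ$ over $Z$, using Lemma \ref{amalgam}.

\begin{prop}\label{rich}
Let $A$ be closed in $\C$ and in a small $B\in\K$. Then $B$ embeds into $\C$ over $A$ with closed image. Isomorphisms between small closed subsets of $\C$ are elementary, and $\cl(W)\sub\acl(W)$ for every $W$.
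\end{prop}
\begin{proof}
By Lemma \ref{closed}(4) it is enough to embed $B$ over $A$ so that, for all $N$, its finite $N$-closed subsets remain $N$-closed. This is a partial type. Consider a finite fragment, involving a finite set $X\sub B$ and numbers up to $N$.

Working in $B$, choose a finite convex $Y\supseteq X$ with $\delta(Y)-\delta(Y\cap A)=d(X/A)$. Increasing $N$, we may assume $N\ge p(Y)$. Working in $\C$, choose a finite, self-sufficient and $N$-closed $A'$ with $Y\cap A\sub A'\sub A$. Let $B'$ be the hull of $A'\cup Y$ in $B$. Then
$$d(X/A)\le\delta(B')-\delta(B'\cap A)\le\delta(B')-\delta(A')\le\delta(Y)-\delta(Y\cap A),$$
so equality holds throughout. By Lemma \ref{sub}(2), all points of $B'$ lie in $A'\cup Y$. So a vertex of $B'\cap A$ outside $A'$ would be a block with at most one point in $B'\cap A$, and such blocks increase $\delta$. Hence $B'\cap A=A'$, and $A'$ is closed in $B'$. As $p(B'\setminus A')\le N$, the scheme (E) provides an $N$-closed copy of $B'$ over $A'$. By transitivity it satisfies the fragment.

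For finite $X$, an increasing union of sets given by Lemma \ref{closed}(4) for $N=0,1,\ldots$ is closed. So $\cl(X)$ is countable. As it is $X$-invariant, it is contained in $\acl(X)$. In particular closures of small sets are small, and the isomorphisms between small closed sets form a back-and-forth system.
\end{proof}

\section{Failure of stable forking in finite rank}\label{s:main}

We now work in $T_2$. Write $A\ind_CB$ if $d(X/BC)=d(X/C)$ for all finite $X\sub A$. This relation is invariant and has finite character. It is symmetric and transitive by additivity of $d$, and every finite tuple is independent from any set over a finite subset of it.

\begin{lem}\label{indep}
Let $C\sub A,B$ be closed, with $A\ind_CB$. Then $A\cap B=C$, and no incidence joins $A\setminus C$ to $B\setminus C$. For every part $Y$ and every finite set $X$,
$$\delta(Y)\ge\delta(Y\cap A)+\delta(Y\cap B)-\delta(Y\cap C),\qquad\sigma(X)\ge\sigma(X\cap(A\cup B)).$$
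\end{lem}
\begin{proof}
If $x\in A\cap B$ then $d(x/C)=d(x/B)=0$, so $x\in C$. Given finite $a\sub A$ and $b\sub B$, choose a finite $c\sub C$ with $d(abc)=d(ac)+d(bc)-d(c)$. Take convex sets $A'\supseteq ac$ and $B'\supseteq bc$ with $\delta(A')=d(ac)$ and $\delta(B')=d(bc)$. Then $A'\sub A$ and $B'\sub B$. Put $U=\hull{A'\cup B'}$. We have
$$d(abc)\le\delta(U)\le\delta(A',B')\le d(abc).$$
So $U$ is self-sufficient, and equality holds in Lemma \ref{sub}(2). As $a$ and $b$ were arbitrary, no incidence joins $A\setminus C$ to $B\setminus C$.

Now take $a=Y\cap A$ and $b=Y\cap B$. By Lemma \ref{sub} and self-sufficiency, $\delta(Y)\ge\delta(Y\cap U)$. A vertex of $Y\cap U$ outside $A'\cup B'$ is a block whose two points in $U$ lie on a block of $A'\cup B'$. If both points are in $Y$, so is the latter block, and deleting the former does not change $\delta$. Otherwise deleting it lowers $\delta$. Hence $\delta(Y\cap U)\ge\delta(Y\cap(A'\cup B'))$. Every square of $A'\cup B'$ lies in $A'$ or in $B'$, and the first inequality follows.

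For the second take $a=X\cap A$ and $b=X\cap B$. By Lemma \ref{sub}(1),
$$0\le\delta(\hull{X\cup A'\cup B'})-\delta(A',B')\le\sigma(X\cup A'\cup B')-\sigma(A'\cup B'),$$
and we conclude by submodularity of $\sigma$.
\end{proof}

\begin{prop}\label{simple}
The theory $T_2$ is supersimple of finite SU-rank. The relation $\ind$ is non-forking, the independence theorem holds over closed sets, and $\cl=\acl$.
\end{prop}
\begin{proof}
For extension, let $C\sub A,B$ be closed. By Lemma \ref{amalgam} and Proposition \ref{rich} we can embed $D=A\oplus_CB$ over $B$ as a closed set. The copy of $A$ is closed, so it has the same type over $C$ as $A$. For every part $Y$,
$$\delta(Y)-\delta(Y\cap B)\ge\delta(Y\cap D)-\delta(Y\cap B)=\delta(Y\cap A)-\delta(Y\cap C).$$
So this copy is independent from $B$ over $C$, by Lemma \ref{closed}(2).

For the independence theorem we are given closed sets $E_0\sub E_1,E_2,E_3$ and, for $i<j$, a closed set $E_{ij}$ which is the closure of copies of $E_i$ and $E_j$, independent over $E_0$. Glue the three {\em faces} $E_{ij}$ along the $E_i$, with no further incidences, and call the result $E$.
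\begin{clm}
$E\in\K$, and each face is closed in $E$.
\end{clm}
\noindent{\em Proof of Claim: }The {\em level} of a vertex is the least of the seven sets which contains it. By Lemma \ref{indep}, adjacent vertices have comparable levels. A vertex outside a face has at most one neighbour in it. For instance, a vertex outside $E_{12}$ has level $E_3$, $E_{13}$ or $E_{23}$, and its neighbours in $E_{12}$ lie in the convex set $E_0$, $E_1$ or $E_2$, respectively. So two vertices in a common face have all their common neighbours there. If two vertices lie in no common face, the level of one of them is a face, which contains all its neighbours. They then have at most one common neighbour. Thus (C1) and (C2) hold, and every square lies in a face.

For finite $X\sub E$ write $X_i$ and $X_{ij}$ for its traces. Then
$$\sigma(X)=\sigma(X_0)+\sum_{i>0}\big(\sigma(X_i)-\sigma(X_0)\big)+\sum_{0<i<j}\big(\sigma(X_{ij})-\sigma(X_i\cup X_j)\big).$$
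All terms are non-negative by Lemmas \ref{closed}(3) and \ref{indep}, so (C3) holds.

Let $Y$ be a part of $E$, and put $\epsilon_{ij}=\delta(Y_{ij})-\delta(Y_i)-\delta(Y_j)+\delta(Y_0)$. By Lemma \ref{indep} we have $\epsilon_{ij}\ge0$, and by inclusion--exclusion
\begin{equation}\tag{$\ddagger$}
\delta(Y)-\delta(Y_{23})=\epsilon_{12}+\epsilon_{13}+\delta(Y_1)-\delta(Y_0).
\end{equation}
If $Y_1\ne Y_0$ this is positive. If $Y_1=Y_0$, then $\epsilon_{1j}=\delta(Y_{1j})-\delta(Y_j)$ is positive unless $Y_{1j}=Y_j$. So $\delta(Y)>\delta(Y_{23})$ whenever $Y\not\sub E_{23}$, and similarly for the other faces. In particular $\delta$ is positive on non-empty parts. If $Y$ lies in no face, each $Y_{ij}$ has at most $(\hgt(Y)+1)3^{\delta(Y)-1}$ points, which gives $(\dagger)$.\qed

\smallskip
Embed $E$ over $E_{23}$ as a closed subset of $\C$. The faces are closed, so they have the prescribed types. By $(\ddagger)$ and Lemma \ref{closed}(2) we get $E_1\ind_{E_0}E_{23}$. This is the independence theorem over $E_0$. Models are closed by Proposition \ref{rich}, so Fact \ref{KP} applies. Since forking lowers $d$, the SU-rank of $\tp(a/W)$ is at most $d(a/W)$. Finally, $x\in\acl(W)$ implies $x\ind_Wx$, that is, $d(x/W)=0$.
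\end{proof}

\begin{prop}\label{CM}
The theory $T_2$ is CM-trivial.
\end{prop}
\begin{proof}
Assume the hypotheses of $(*)$. Choose a part $Y\supseteq a$ with $\delta(Y)-\delta(Y\cap A)=d(a/A)$. Intersecting with the closed set $\cl(aA)$, we may assume $Y\sub\cl(aA)$. Then $Y\cap B=Y\cap A$. Put $Y'=Y\cap\cl(aC)$. This is a part containing $a$, and $Y'\cap(A\cap C)=Y\cap C$. As $\cl(aC)\ind_CB$, Lemmas \ref{indep} and \ref{closed}(2) give
$$d(a/A)=\delta(Y)-\delta(Y\cap B)\ge\delta(Y')-\delta(Y\cap C)\ge d(a/A\cap C).$$
So $a\ind_{A\cap C}A$, and Lemma \ref{criterion} applies.
\end{proof}

We come to the main result.

\begin{teo}\label{main}
The theory $T_2$ is countable, supersimple of finite SU-rank and CM-trivial, and has stable independence. For every set $W$ there are a model $M\supseteq W$ and a $1$-type $q$ over $M$ which forks over $W$, such that no instance in $q$ of a stable formula with parameters in $W$ forks over $W$. In particular, no expansion of $T_2$ by constants has stable forking.
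\end{teo}
\begin{proof}
The first sentence follows from Propositions \ref{simple} and \ref{CM} and Fact \ref{PW}. For the second we may assume that $W$ is closed. By Proposition \ref{rich} there is a point $y\notin W$ without neighbours in $W$ such that $W\cup\{y\}$ is closed. Let $M$ be a model containing this set. Note that $\{y\}$ is closed in $M$.

Let $L_n$ be the path $x,c_n,y$ with $c_n$ of sort $B_n$. Let $Q_n$ be the square $x,c_n,y,c_{n+1}$ with $c_{n+1}$ of sort $B_{n+1}$. The values of $\delta$ on their non-empty subsets, by numbers of points and blocks, are:
$$\begin{array}{c|cccccccc}
(p,b)&(1,0)&(0,1)&(2,0)&(0,2)&(1,1)&(2,1)&(1,2)&(2,2)\\ \hline
\delta&30&57&60&114&58&59&86&59
\end{array}$$
Both graphs are in $\K$. The table shows that in either of them the sets $\{x\}$, $\{y\}$, $\{c\}$, $\{c,x\}$ and $\{c,y\}$ are closed, for each block $c$.

Embed $M\oplus_{\{y\}}L_n$ and $M\oplus_{\{y\}}Q_n$ over $M$ as closed sets, and let $q_n$ and $r_n$ be the resulting types of $x$ over $M$. In either amalgam, additivity of $\delta$ shows that $W\cup\{x\}$, $W\cup\{c\}$, $W\cup\{c,x\}$ and $M\cup\{c\}$ are closed, for each of the one or two new blocks $c$. Therefore
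$$d(x/W)=30,\qquad d(x/M)=29,\qquad d(x/Wc)=d(x/Mc)=1.$$
For the last equalities, note that $1\le d(x/Mc)\le d(x/Wc)\le58-57$. So $q_n$ and $r_n$ fork over $W$, while $x\ind_{Wc}M$.

The closed set $M\cup\{c_n\}$ is the same for $L_n$ and for $Q_n$. We may thus realize $q_n$ and $r_n$, by $x$ and $x'$ say, using the same block $c_n$. The closed sets $W\cup\{c_n,x\}$ and $W\cup\{c_n,x'\}$ are isomorphic, so $x\equiv_{Wc_n}x'$. Hence $q_n$ and $r_n$ are flips over $W$. Using the block $c_{n+1}$ in the same way, we see that $r_n$ and $q_{n+1}$ are flips over $W$. We have found a chain of flips
$$q_0,\ r_0,\ q_1,\ r_1,\ q_2,\ \ldots$$

Let $x$ realize $q_n$, with $n>N$. Then $x\notin M$ has no neighbours in $M$. A part of height at most $N$ does not contain $c_n$, so $M\cup\{x\}$ is $N$-closed. Hence $A\cup\{x\}$ is $N$-closed for every finite $N$-closed $A\sub M$, and this is a first-order condition on $x$. Now let $x$ realize an accumulation point of $(q_n:n<\omega)$. Then $x\notin M$ has no neighbours in $M$, and $M\cup\{x\}$ is closed by Lemma \ref{closed}(4). So $d(x/M)=30$, and $\tp(x/M)$ does not fork over $W$. By Lemma \ref{flips} the type $q=q_0$ is as required.
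\end{proof}

\begin{cor}
Stability of the independence relation does not imply stable forking, nor stable forking over a base, even in supersimple theories of finite SU-rank.
\end{cor}

\begin{remark}
The factor $\hgt(Y)+1$ in $(\dagger)$ is used in the last line of the proof of Lemma \ref{amalgam}. It allows us to amalgamate without knowing whether two points of the base lie on a block of large sort. This is what makes the scheme (E) true, and lets the blocks $c_n$ vanish in the limit. By \cite[Corollary 4.4]{PW}, no $\omega$-categorical supersimple CM-trivial theory can behave in this way.
\end{remark}

We have made no attempt to minimize ranks. The theory $T_2$ has an infinite language, while $T_1$ has infinite rank.
\begin{quest}
Is there a supersimple CM-trivial theory of finite SU-rank in a finite language without stable forking? What is the least SU-rank of a type over a model in a CM-trivial theory whose forking extensions are not all detected by stable formulas?
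\end{quest}

\begin{thebibliography}{99}
\bibitem{Bro} D. Brower, {\em Aspects of stability in simple theories}, PhD thesis, University of Notre Dame, 2012.
\bibitem{BPW} S. Buechler, A. Pillay and F. O. Wagner, {\em Supersimple theories}, J. Amer. Math. Soc. 14 (2001), 109--124.
\bibitem{Ev} D. M. Evans, {\em $\aleph_0$-categorical structures with a predimension}, Ann. Pure Appl. Logic 116 (2002), 157--186.
\bibitem{FM} J. Freitag and S. Mutchnik, {\em A counterexample to the stable forking conjecture}, arXiv:2609.00436.
\bibitem{Hru} E. Hrushovski, {\em Simplicity and the Lascar group}, unpublished notes, 1997.
\bibitem{Kim} B. Kim, {\em Simplicity, and stability in there}, J. Symbolic Logic 66 (2001), 822--836.
\bibitem{KP1} B. Kim and A. Pillay, {\em Simple theories}, Ann. Pure Appl. Logic 88 (1997), 149--164.
\bibitem{KP2} B. Kim and A. Pillay, {\em Around stable forking}, Fund. Math. 170 (2001), 107--118.
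\bibitem{MT} I. M\"uller and K. Tent, {\em Building-like geometries of finite Morley rank}, J. Eur. Math. Soc. 21 (2019); arXiv:1606.06030.
\bibitem{Mut} S. Mutchnik, {\em Reducing stable forking dependence to finitely many pregeometries}, arXiv:2607.09069.
\bibitem{PW} D. Palac\'\i n and F. O. Wagner, {\em Elimination of hyperimaginaries and stable independence in simple CM-trivial theories}, Notre Dame J. Form. Log. 54 (2013); arXiv:1006.5526.
\bibitem{Per} A. Peretz, {\em Geometry of forking in simple theories}, J. Symbolic Logic 71 (2006), 347--359.
\bibitem{Wag} F. O. Wagner, {\em Simple Theories}, Kluwer, Dordrecht, 2000.
\end{thebibliography}

\end{document}
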